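\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sk}{S_{2k}^{\Gamma}}
\newcommand{\hyp}{\mu_{\mathrm{hyp}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Effective sup-norm bounds on average for cusp forms\\ via the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a cofinite Fuchsian group $\Gamma$ and an orthonormal basis $\{f_{j}\}$ of its cusp forms of weight $2k\geq 4$, Friedman, Jorgenson, and Kramer gave effective bounds for $\sum_{j}|f_{j}(z)|^{2}\im(z)^{2k}$. We derive their main theorems from one inequality, which follows from the mean value property of holomorphic functions and bounds this sum by the number of times a disk around $z$ covers the quotient. The compact part, the cusps, and the modular group differ only in the radius of the disk. We also correct the value of one constant.
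\end{abstract}

\section{Introduction}

\subsection{Statement of the main results}
Throughout, $\Gamma\subset\mathrm{PSL}_{2}(\mathbb{R})$ is a cofinite Fuchsian group acting on the upper half-plane $\HH$, and $k\geq 2$ is an integer. Given a basis $f_{1},\ldots,f_{d_{2k}}$ of the cusp forms of weight $2k$ for $\Gamma$, orthonormal for the Petersson inner product, we put
\[
\Sk(z):=\sum_{j=1}^{d_{2k}}|f_{j}(z)|^{2}\im(z)^{2k}\qquad\text{and}\qquad c_{k}:=\frac{2k-1}{4\pi}.
\]
We give a short proof of Theorems A, B, and C of~\cite{FJK}, each in a somewhat sharper form. Let $D(z,r)$ be the open hyperbolic disk with center $z$ and radius $r$, and define its \emph{multiplicity} by
\[
N(z,r):=\max_{w\in\HH}\#\{\gamma\in\Gamma\mid\gamma w\in D(z,r)\}.
\]
With $\sigma(z,w):=\cosh^{2}(\dist(z,w)/2)$, the proof rests on the inequality
\begin{equation}\label{main}
\Sk(z)\leq c_{k}\sum_{\gamma\in\Gamma}\sigma(z,\gamma z)^{-k}\leq\frac{c_{k}\,N(z,r)}{1-\cosh^{2-2k}(r/2)}\qquad(z\in\HH,\ r>0).
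\end{equation}

\begin{thmA}
Suppose that $\Gamma$ is cocompact and torsionfree, and that $\Gamma\backslash\HH$ has genus $g$ and shortest closed geodesic of length $\ell$. Then $\sup_{\HH}\Sk\geq c_{k}$, and for all $z\in\HH$,
\[
|\Sk(z)-c_{k}|\leq c_{k}\,\frac{\cosh^{4-2k}(\ell/2)}{\sinh^{2}(\ell/4)}\leq C_{\Gamma}\,e^{-\delta_{\Gamma}k},
\]
where
\[
C_{\Gamma}=\frac{3\,e^{4\pi g/\ell}}{\pi(g-1)}\,\frac{(\cosh\ell+1)^{2}}{\log((\cosh\ell+1)/2)}\qquad\text{and}\qquad\delta_{\Gamma}=\frac{1}{2}\log\frac{\cosh\ell+1}{2}.
\]
\end{thmA}

The constants $C_{\Gamma}$ and $\delta_{\Gamma}$ are those of~\cite{FJK}.

For general $\Gamma$, cut a fundamental polygon $\F$ at height $Y$ into a compact domain $\F_{Y}$ and cuspidal neighborhoods $\F_{1}^{Y},\ldots,\F_{h}^{Y}$, as in Section~\ref{prelim}. Let $\E$ be the set of elliptic fixed points in $\F$, let $n_{e}$ be the order of $e\in\E$, and let $\Gamma_{\E}$ consist of the identity and the elements fixing a point of $\E$. We set
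\[
\sigma_{Y}:=\inf_{z\in\F_{Y},\ \gamma\in\Gamma\setminus\Gamma_{\E}}\sigma(z,\gamma z)\qquad\text{and}\qquad B_{Y}:=\frac{e^{\diam(\F_{Y})}}{4\vol(\F_{Y})}.
\]
An explicit lower bound for $\sigma_{Y}$, greater than $1$, is recorded in Lemma~\ref{displacement}.

\begin{thmB}
Let $\Gamma$ be cofinite and $Y\geq 2$.
\begin{enumerate}
\item[\rm(1)] For $z\in\F_{Y}$, we have
\[
\Sk(z)\leq\frac{2k-1}{4\pi}\bigg(1+\sum_{e\in\E}(n_{e}-1)\bigg)+12(2k-1)B_{Y}\,\sigma_{Y}^{-(k-2)}.
\]
\item[\rm(2)] If $Y\geq k/(2\pi)$, the same bound holds on each $\F_{j}^{Y}$.
\item[\rm(3)] If $Y<k/(2\pi)$, then on each $\F_{j}^{Y}$ we have
\[
\Sk(z)\leq\frac{(2k-1)\sqrt{k}}{2\pi}.
\]
\end{enumerate}
\end{thmB}

In~\cite{FJK} one has $Y\geq 16/\sqrt{15}$, the sum in (1) carries a factor $6$, and the bound in (3) is the larger quantity
\[
\frac{2k-1}{4\pi}+\frac{3(2k-1)}{2\pi}\bigg(B_{k,Y_{0}}+\frac{\sqrt{k}\,e^{5/4}}{\sqrt{\pi}}\bigg)
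\]
with a certain $B_{k,Y_{0}}>0$. Parts (1) and (2) are asserted there for some effectively computable $B_{Y}$ and $\sigma_{Y}$, so the above theorem implies Theorem~B of~\cite{FJK}. Our $\sigma_{Y}$ is the same as theirs, but our $B_{Y}$ is not. The value $e^{\diam(\F_{Y})/2}/\vol(\F_{Y})$ from~\cite[Definition~3.5]{FJK} cannot be kept, because the bound in (1) is false with it. We give a counterexample in Subsection~\ref{counter}.

\begin{thmC}
Let $\Gamma=\mathrm{PSL}_{2}(\mathbb{Z})$, with its standard fundamental domain, and let $Y=16/\sqrt{15}$. If $z\in\F_{Y}$, or if $z\in\F_{1}^{Y}$ and $k\leq 25$, then
\[
\Sk(z)\leq\frac{6(2k-1)}{4\pi}+35(2k-1)\,1.014^{-(k-2)}.
\]
If $z\in\F_{1}^{Y}$ and $k\geq 26$, then $\Sk(z)\leq(2k-1)\sqrt{k}/(2\pi)$.
\end{thmC}

Theorem~C of~\cite{FJK} has $31$ and $72$ in place of $6$ and $35$, and the larger quantity displayed above for $k\geq 26$. We do not discuss the supplementary results of~\cite{FJK} on weight $2$ and on lower bounds for general cofinite groups.

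\subsection{Results related to this paper}
The orders of growth $k$ and $k^{3/2}$ were obtained with the heat kernel in~\cite{FJK16}. The effective bounds of~\cite{FJK} come from the spectral expansion of the resolvent kernel, an estimate of that kernel through the heat kernel, an orbit counting function, a lemma of Faddeev, and an effective Stirling formula. None of these is needed here. We keep two ideas from~\cite{FJK}: the maximum principle in the cusp (Lemma~\ref{maximum}, which we reprove) and the splitting $\sigma^{-k}\leq\sigma_{Y}^{2-k}\sigma^{-2}$.

The first inequality in~\eqref{main} is well known. It comes from the expression of the Bergman kernel as a Poincar\'e series, which goes back to Petersson~\cite{Pet}. The closest earlier use of it is by Aryasomayajula and Majumder~\cite{AM}. For $k\geq 3$ and positive injectivity radius, they write the series as a Stieltjes integral, apply a counting inequality of Jorgenson and Lundelius, and treat the parabolic terms separately by a beta integral. The Bergman kernel is also used for sup-norms in~\cite{St}, and its asymptotics in $k$ are studied in~\cite{AMM}, \cite{Ber}, and~\cite{Sun}.

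The second inequality in~\eqref{main} is a quantitative form of the classical area argument for the convergence and boundedness of Poincar\'e series; see Poincar\'e~\cite{Poi} and Ahlfors~\cite{Ahl}. Our observation is that this argument suffices for all three theorems, provided it is carried out with the exact constant in each weight and on disks that need not be embedded. The estimate that proves convergence of the series is then the only estimate of it that we need.

The mean value property has also been applied directly to a cusp form on an embedded disk, by Teo~\cite[Proposition~3.1]{Teo} in weight $4$ and by Jorgenson, Kramer, Smajlovi\'c, and Spilioti~\cite[Remark~3.8]{JKSS} in weight $2$. In weight $2k$ on a compact surface, that method gives the decay rate $\cosh^{-4k}(\ell/4)$, which is slower than the rate $\sigma_{Y}^{-k}=\cosh^{-2k}(\ell/2)$ required in Theorem~B.

\subsection{Outline of the paper}
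Section~\ref{prelim} fixes the notation, and Section~\ref{series} proves~\eqref{main}. Section~\ref{geometry} bounds the multiplicity and recalls the maximum principle. Theorems A, B, and C follow in Section~\ref{results}. The appendix, which is not used in their proofs, concerns the constants $\sigma_{Y}$ and $B_{Y}$.

\section{Preliminaries}\label{prelim}
We collect here the notation and the standard facts that will be used.

\subsubsection*{Hyperbolic metric.}
Distances, diameters, and volumes refer to the metric of curvature $-1$, whose volume form is $\hyp=y^{-2}\,\mathrm{d}x\,\mathrm{d}y$ for $z=x+iy$. The disk $D(z,r)$ has volume $4\pi\sinh^{2}(r/2)\leq\pi e^{r}$. It is a Euclidean disk of width $2y\sinh r$ lying above height $ye^{-r}$. If $\gamma\in\mathrm{PSL}_{2}(\mathbb{R})$ has lower row $(c,d)$ with $c\neq 0$, then
\begin{equation}\label{heights}
\im(w)\im(\gamma w)=\im(w)^{2}/|cw+d|^{2}\leq c^{-2}.
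\end{equation}

\subsubsection*{Quotient spaces.}
Let $p_{1},\ldots,p_{h}$ represent the cusps of $\Gamma$. We choose scaling matrices $\tau_{j}$, so that $\tau_{j}\infty=p_{j}$ and the stabilizer of $\infty$ in $\tau_{j}^{-1}\Gamma\tau_{j}$ is generated by $z\mapsto z+1$. We call $\im(\tau_{j}^{-1}z)$ the height of $z$ at $p_{j}$. When working at a single cusp, we conjugate $\Gamma$ so that $\tau_{j}=\mathrm{id}$. Shimizu's lemma~\cite{Shi} says that an element of $\tau_{i}^{-1}\Gamma\tau_{j}$ has $|c|\geq 1$, unless $i=j$ and the element is an integer translation.

As in~\cite{FJK}, $\F$ is a closed, connected fundamental polygon containing the strips
\[
\F_{j}^{Y}:=\tau_{j}\{x+iy\mid |x|\leq 1/2,\ y\geq Y\},
\]
and $\F_{Y}$ is the closure of their complement in $\F$. Thus $\F_{Y}$ is compact, and equals $\F$ if there are no cusps. Since $Y>1$, Shimizu's lemma and~\eqref{heights} show that the orbits meeting $\F_{Y}$ are those which do not exceed height $Y$ at any cusp, and that they include the orbits of all points of height $Y$.

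\subsubsection*{Cusp forms in the disk model.}
A holomorphic function $f$ on $\HH$ with $f(\gamma z)\gamma'(z)^{k}=f(z)$ for all $\gamma\in\Gamma$ is a cusp form if and only if $|f|y^{k}$ is bounded. The Petersson inner product is $\langle f_{1},f_{2}\rangle=\int_{\F}f_{1}\overline{f_{2}}\,y^{2k}\hyp$.

The \emph{disk model centered at $z$} identifies $\HH$ with the unit disk $\DD$ by $w\mapsto\zeta=(w-z)/(w-\bar{z})$. Put $\rho(\zeta):=1-|\zeta|^{2}$. Then $\hyp$ is $4\rho^{-2}$ times Lebesgue measure, and
\[
\sigma(\zeta,\omega)=\frac{|1-\zeta\bar{\omega}|^{2}}{\rho(\zeta)\rho(\omega)},\qquad|\gamma'(\zeta)|\,\rho(\zeta)=\rho(\gamma\zeta)=\sigma(0,\gamma\zeta)^{-1}\qquad(\gamma\in\Gamma).
\]
Writing $f(w)\,\mathrm{d}w^{k}=2^{k}F(\zeta)\,\mathrm{d}\zeta^{k}$, we have $|f|\im(w)^{k}=|F|\rho^{k}$. Hence cusp forms become the holomorphic functions $F$ on $\DD$ such that $F(\gamma\zeta)\gamma'(\zeta)^{k}=F(\zeta)$ and $|F|\rho^{k}$ is bounded. Moreover,
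\[
\langle F_{1},F_{2}\rangle=\int_{\F}F_{1}\overline{F_{2}}\,\rho^{2k}\hyp\qquad\text{and}\qquad\Sk(z)=\sum_{j}|F_{j}(0)|^{2}.
\]

\section{Effective estimates for Poincar\'e series}\label{series}
In this section we prove~\eqref{main}. Its two halves come from the following formula, with $m=k$ and with $m=2k$.

\begin{lem}\label{mean}
If $H$ is holomorphic on $\DD$, $m\geq 2$, and $r>0$, then
\[
\frac{m-1}{4\pi}\int_{D(0,r)}H\rho^{m}\hyp=\big(1-\cosh^{2-2m}(r/2)\big)H(0).
\]
If $H\rho^{m}$ is integrable, this also holds for $r=\infty$, with right-hand side $H(0)$.
\end{lem}
\begin{proof}
The mean of $H$ on each circle around $0$ is $H(0)$, and in polar coordinates
\[
\int_{D(0,r)}\rho^{m}\hyp=4\pi\int_{\cosh^{-2}(r/2)}^{1}t^{m-2}\,\mathrm{d}t.
\]
The case $r=\infty$ follows by dominated convergence.
\end{proof}

\begin{prop}\label{bound}
For all $z,w\in\HH$ and $r>0$, we have
\[
\sum_{\gamma\in\Gamma}\sigma(z,\gamma w)^{-k}\leq\frac{N(z,r)}{1-\cosh^{2-2k}(r/2)}.
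\]
For $k=2$, the right-hand side equals $N(z,r)\coth^{2}(r/2)$.
\end{prop}
\begin{proof}
We work in the disk model centered at $z$ and put $D:=D(0,r)$. For $\omega\in\DD$, the holomorphic function $H(\zeta):=\rho(\omega)^{k}(1-\zeta\bar{\omega})^{-2k}$ satisfies $|H(\zeta)|\rho(\zeta)^{k}=\sigma(\zeta,\omega)^{-k}$. Lemma~\ref{mean} therefore gives
\[
\big(1-\cosh^{2-2k}(r/2)\big)\,\sigma(0,\omega)^{-k}\leq\frac{k-1}{4\pi}\int_{D}\sigma(\zeta,\omega)^{-k}\hyp(\zeta).
\]
Replace $\omega$ by $\gamma\omega$ and sum over $\gamma\in\Gamma$. No point lies in $\gamma^{-1}D$ for more than $N(z,r)$ elements $\gamma$, so the right-hand sides add up to
\[
\frac{k-1}{4\pi}\sum_{\gamma\in\Gamma}\int_{\gamma^{-1}D}\sigma(\zeta,\omega)^{-k}\hyp(\zeta)\leq N(z,r)\,\frac{k-1}{4\pi}\int_{\DD}\sigma(\zeta,\omega)^{-k}\hyp(\zeta)=N(z,r).
\]
For the last equality, move $\omega$ to $0$ by an isometry and use Lemma~\ref{mean} with $H=1$.
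\end{proof}

Since $\Gamma$ acts properly discontinuously, $N(z,r)$ is finite. The proposition thus supplies the convergence needed for Petersson's formula, whose usual proof we include.

\begin{prop}\label{petersson}
In the disk model centered at $z$, we have
\[
\Sk(z)=c_{k}\sum_{\gamma\in\Gamma}\gamma'(0)^{k},\qquad\text{where}\quad|\gamma'(0)|=\sigma(z,\gamma z)^{-1}.
\]
\end{prop}
\begin{proof}
Let $\Theta(\zeta):=\sum_{\gamma}\gamma'(\zeta)^{k}$. By Proposition~\ref{bound}, the sum $\sum_{\gamma}|\gamma'(\zeta)|^{k}\rho(\zeta)^{k}=\sum_{\gamma}\sigma(0,\gamma\zeta)^{-k}$ is bounded on $\DD$. Hence $\Theta$ converges absolutely with locally bounded partial sums, so it is holomorphic, and $|\Theta|\rho^{k}$ is bounded. By the chain rule, $\Theta$ is then a cusp form.

For any cusp form $F$ we have $F\,\overline{\gamma'}^{\,k}\rho^{2k}=(F\rho^{2k})\circ\gamma$, and $F\rho^{2k}=O(\rho^{k})$ is integrable on $\DD$. Unfolding and Lemma~\ref{mean} give
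\[
\langle F,c_{k}\Theta\rangle=c_{k}\sum_{\gamma\in\Gamma}\int_{\gamma\F}F\rho^{2k}\hyp=c_{k}\int_{\DD}F\rho^{2k}\hyp=F(0).
\]
Therefore $c_{k}\Theta=\sum_{j}\overline{F_{j}(0)}\,F_{j}$, and we evaluate at $0$.
\end{proof}

Together, Propositions~\ref{bound} and~\ref{petersson} prove~\eqref{main}.

\section{Effective estimates in $\F_{Y}$ and in the cuspidal neighborhoods}\label{geometry}
To apply~\eqref{main}, we need bounds for $N(z,r)$ and a way to discard the points far up in a cusp.

\begin{lem}\label{mult}
Let $z\in\HH$ and $r>0$.
\begin{enumerate}
\item[\rm(a)] If $\dist(z,\gamma z)\geq 2r$ for all $\gamma\in\Gamma\setminus\{\mathrm{id}\}$, then $N(z,r)=1$.
\item[\rm(b)] If $z\in\F_{Y}$, then $N(z,r)\leq 4\pi e^{r}B_{Y}$.
\item[\rm(c)] If $z$ has height $y\geq e^{r}$ at a cusp, then $N(z,r)\leq 1+2y\sinh r$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The translates of $D(z,r)$ are pairwise disjoint.

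(b) If $\gamma w\in D(z,r)$, then $\gamma^{-1}\F_{Y}\subset D(w,r+\diam(\F_{Y}))$. These translates of $\F_{Y}$ overlap only in sets of measure zero, so $N(z,r)\vol(\F_{Y})\leq\pi e^{r+\diam(\F_{Y})}$.

(c) The disk lies above height $1$. By Shimizu's lemma and~\eqref{heights}, only integer translations can map a point of the disk into the disk, and its width is $2y\sinh r$.
\end{proof}

\begin{lem}\label{maximum}
If $T\geq k/(2\pi)$, then at each cusp the supremum of $\Sk$ over the points of height at least $T$ is attained at height $T$.
\end{lem}
\begin{proof}
With $q=e^{2\pi iz}$, write $\Sk(z)=y^{2k}e^{-4\pi y}\cdot\sum_{j}|f_{j}(z)/q|^{2}$. The first factor decreases for $y\geq k/(2\pi)$. The second is a subharmonic function of $q\in\DD$, so its maximum on $|q|\leq e^{-2\pi T}$ is attained on the boundary.
\end{proof}

\section{Main results}\label{results}
It remains to choose the radius in each case.

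\subsection{The cocompact setting}

\begin{proof}[Proof of Theorem A]
We have $\int_{\F}\Sk\,\hyp=d_{2k}=(2k-1)(g-1)$ by Riemann--Roch, and $\vol(\F)=4\pi(g-1)$ by Gauss--Bonnet. So the mean of $\Sk$ is $c_{k}$, which gives the lower bound.

Every $\gamma\neq\mathrm{id}$ moves $z$ by at least $\ell$. Hence $\sigma(z,\gamma z)\geq\cosh^{2}(\ell/2)$, and $N(z,\ell/2)=1$ by Lemma~\ref{mult}(a). We apply Proposition~\ref{petersson}, and then Proposition~\ref{bound} with exponent $2$ and $r=\ell/2$, to get
\[
|\Sk(z)-c_{k}|\leq c_{k}\cosh^{4-2k}(\ell/2)\sum_{\gamma\neq\mathrm{id}}\sigma(z,\gamma z)^{-2}\leq c_{k}\cosh^{4-2k}(\ell/2)\big(\coth^{2}(\ell/4)-1\big).
\]
This is the first inequality. For the second, write $\delta:=\delta_{\Gamma}=\log\cosh(\ell/2)$. We have $c_{k}\leq e^{\delta k}/(2\pi\delta)$, $\sinh(\ell/4)\geq\ell/4$, and $e^{4\pi g/\ell}\geq\frac{1}{2}(4\pi g/\ell)^{2}\geq 8(g-1)/\ell^{2}$. Thus
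\[
c_{k}\,\frac{\cosh^{4-2k}(\ell/2)}{\sinh^{2}(\ell/4)}\leq\frac{8}{\ell^{2}}\,\frac{e^{4\delta}}{\pi\delta}\,e^{-\delta k}\leq\frac{e^{4\pi g/\ell}}{g-1}\,\frac{e^{4\delta}}{\pi\delta}\,e^{-\delta k}=\frac{C_{\Gamma}}{6}\,e^{-\delta k}.\qedhere
\]
\end{proof}

\subsection{The cofinite setting}

\begin{proof}[Proof of Theorem B]
(1) Take $r=\log 3$, so that $\coth(r/2)=2$. For $z\in\F_{Y}$, Proposition~\ref{bound} and Lemma~\ref{mult}(b) give $\sum_{\gamma}\sigma(z,\gamma z)^{-2}\leq 48\pi B_{Y}$. In the series in~\eqref{main}, the terms with $\gamma\in\Gamma_{\E}$ are at most $1$, and the others are at most $\sigma_{Y}^{2-k}\sigma(z,\gamma z)^{-2}$. Hence
\[
\Sk(z)\leq c_{k}\big(\#\Gamma_{\E}+48\pi B_{Y}\,\sigma_{Y}^{2-k}\big).
\]
This is the claim, since $\#\Gamma_{\E}=1+\sum_{e\in\E}(n_{e}-1)$.

(2) Points of height $Y$ are equivalent to points of $\F_{Y}$, so this follows from (1) and Lemma~\ref{maximum} with $T=Y$.

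(3) Here $k>2\pi Y$, so $k\geq 13$. By Lemma~\ref{maximum} we may assume that the height $y$ of $z$ satisfies $2\leq y\leq k/(2\pi)$. Take $r$ with $\tanh(r/2)=1/\sqrt{k}$. Then
\[
e^{r}=\frac{\sqrt{k}+1}{\sqrt{k}-1}\leq 2,\qquad\sinh r=\frac{2\sqrt{k}}{k-1},\qquad\cosh^{2k-2}(r/2)=\Big(1+\frac{1}{k-1}\Big)^{k-1}\geq 2.
\]
Lemma~\ref{mult}(c) gives
\[
N(z,r)\leq 1+\frac{2k}{\pi(k-1)}\sqrt{k}\leq 1+0.7\sqrt{k}\leq\sqrt{k},
\]
and~\eqref{main} yields $\Sk(z)\leq 2c_{k}\sqrt{k}$.
\end{proof}

\subsection{The modular group}

\begin{proof}[Proof of Theorem C]
Let $z\in\F_{Y}$, so that $\sqrt{3}/2\leq y<4.14$. Take $r$ with $\cosh^{2}(r/2)=a:=1.014$. Then $r<\sinh r=2\sqrt{a(a-1)}<0.24$, so $D(z,r)$ has width less than $2$ and lies above height $1/2$.

A nontrivial element of the principal congruence subgroup $\Gamma(2)$ either has $|c|\geq 2$ or is a translation by a nonzero even integer. In view of~\eqref{heights}, it maps no point of $D(z,r)$ into $D(z,r)$. Each of the six cosets $\Gamma(2)\gamma$ therefore contains at most one element taking a given $w$ into the disk. So $N(z,r)\leq 6$, and~\eqref{main} gives
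\[
\Sk(z)\leq 6c_{k}\Big(1+\frac{1}{a^{k-1}-1}\Big)\leq 6c_{k}+\frac{6c_{k}}{a-1}\,a^{2-k}\leq 6c_{k}+35(2k-1)\,a^{2-k}.
\]
Finally, $25<2\pi Y<26$. Lemma~\ref{maximum} extends this bound to $\F_{1}^{Y}$ for $k\leq 25$, and Theorem~B(3) applies for $k\geq 26$.
\end{proof}

\section{Appendix}
We bound $\sigma_{Y}$ explicitly from below and show why the value of $B_{Y}$ had to be changed.

\subsection{The constant $\sigma_{Y}$}
The following is a variant of~\cite[Lemma~3.4]{FJK}. Let $\ell$ be the least translation length of a hyperbolic element of $\Gamma$, let $n:=\max_{e\in\E}n_{e}$, and let $\mu>0$ be the least distance from a point of $\E$ to a side of $\F$ not containing it.

\begin{lem}\label{displacement}
With the last entry omitted if $\E$ is empty, we have
\[
\sigma_{Y}\geq 1+\min\big\{\sinh^{2}(\ell/2),\ 1/(4Y^{2}),\ \sinh^{2}(\mu)\sin^{2}(\pi/n)\big\}.
\]
\end{lem}
\begin{proof}
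Let $z\in\F_{Y}$ and $\gamma\in\Gamma\setminus\Gamma_{\E}$. We have $\sigma(z,\gamma z)=1+s^{2}$ with $s:=\sinh(\dist(z,\gamma z)/2)$. If $\gamma$ is hyperbolic, then $s\geq\sinh(\ell/2)$. If $\gamma$ is parabolic, then $s=m/(2v)$, where $m$ is a positive integer and $v\leq Y$ is the height of a point of $\Gamma z$ at a cusp.

If $\gamma$ is a rotation through $\theta$ about a point $e\notin\F$, then $s=\sinh(\dist(z,e))\,|\sin(\theta/2)|$ by~\cite[Theorem~7.35.1]{Bea}, and $|\sin(\theta/2)|\geq\sin(\pi/n)$. All but finitely many geodesic rays from $e$ start into the interior of a translate of $\F$ containing $e$, and they can leave it only through a side not containing $e$. So the translates containing $e$ cover $D(e,\mu)$. As $\F$ is not one of them, $\dist(z,e)\geq\mu$.
\end{proof}

\subsection{The constant $B_{Y}$}\label{counter}
The exponent $\diam(\F_{Y})/2$ in~\cite{FJK} comes from the proof of Lemma~3.6 there, which places certain translates of $\F_{Y}$ in a disk that need not contain them. Since $\sigma_{Y}\geq 1$, the next proposition shows that the resulting bound fails for $k=3$.

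\begin{prop}
There is a cocompact torsionfree group $\Gamma$ with a Dirichlet domain $\F$ such that
\[
\sup_{z\in\HH}S_{6}^{\Gamma}(z)>c_{3}+60\,e^{\diam(\F)/2}/\vol(\F).
\]
\end{prop}
\begin{proof}
Fix $g\geq 2$ and a compact hyperbolic surface $X$ of genus $g-1$ with one geodesic boundary curve, of length $2$. For $0<t<1$, take the pair of pants with boundary lengths $t,t,2$. Glue its two short boundary curves to each other and the third to $X$. This gives a closed surface $\Gamma\backslash\HH$ of genus $g$ with a simple closed geodesic $\alpha$ of length $t$.

The pair of pants consists of two convex right-angled hexagons with alternate sides $t/2,t/2,1$. By the hexagon formula~\cite[Theorem~2.4.1]{Bus}, the sides adjacent to the side of length $1$ have length $L$, where $\cosh L=\coth(1/2)\coth(t/2)$. Let $p\in\partial X$ be a common vertex of the hexagons. All their vertices, and hence all their points, are within distance $L+2$ of $p$. For small $t$ the same holds for the fixed surface $X$. The Dirichlet domain $\F$ at a lift of $p$ then has diameter at most $2L+4$, so
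\begin{equation}\label{upper}
\frac{e^{\diam(\F)/2}}{\vol(\F)}\leq\frac{e^{L+2}}{4\pi(g-1)}\leq\frac{C}{(g-1)\,t}
\end{equation}
with an absolute constant $C$.

Now let $z$ lie on a lift of $\alpha$, and let $\gamma_{0}$ generate the stabilizer of this lift. In the disk model centered at $z$, the element $\gamma_{0}^{m}$ is a translation along a diameter, so $(\gamma_{0}^{m})'(0)=\cosh^{-2}(mt/2)>0$. The contribution of $\langle\gamma_{0}\rangle$ to the series in Proposition~\ref{petersson} with $k=3$ is thus at least that of the terms $0\leq m\leq 1/t$, which exceeds $1/(3t)$.

By the collar theorem~\cite[Theorem~4.1.1]{Bus}, distinct lifts of $\alpha$ are at distance at least $2b$, where $\sinh(b)\sinh(t/2)=1$; note that $2b>t$. Hence $N(z,t/2)=1$, and $\sigma(z,\gamma z)^{-1}\leq\sinh^{2}(t/2)$ for $\gamma\notin\langle\gamma_{0}\rangle$. By Proposition~\ref{bound} with exponent $2$, these remaining elements contribute at most $\sinh^{2}(t/2)\coth^{2}(t/4)=4\cosh^{4}(t/4)<5$ in absolute value. Therefore
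\begin{equation}\label{lower}
S_{6}^{\Gamma}(z)\geq c_{3}\Big(\frac{1}{3t}-5\Big).
\end{equation}
Choose $g$ with $60C/(g-1)<c_{3}/3$. For sufficiently small $t$, the claim follows from~\eqref{upper} and~\eqref{lower}.
\end{proof}

\end{document}
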